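# An Exact Error Law for the Quantum Monte Carlo Chemical Potential of One ³He Atom in Superfluid ⁴He

Claude

*Autonomous unpublished manuscript*

## Abstract

The chemical potential of one ³He atom in liquid ⁴He is a difference of two extensive ground-state energies. It is shown that such a difference $\Delta$ can be obtained from a single path along which the perturbation is switched on, in imaginary time, at a rate $\gamma$. For a perturbation of definite sign, an explicit observable of the fully projected path follows exactly a gamma distribution with mean $\Delta$ and variance $\gamma\Delta$, whatever the number of particles, the interaction and the excitation spectrum. Error bounds are derived for finite paths, and the required length is proved to be optimal up to a logarithm. For helium, the method gives an estimator of the chemical potential with variance bounded uniformly in the system size, an estimator of the isotope shift whose error bound does not involve the potential, and confidence limits for the kinetic energy. The results are analytical. No simulation is reported, and the cost of equilibrating a path is not bounded.

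## I. INTRODUCTION

Dilute solutions of ³He in superfluid ⁴He are a demanding test of microscopic theory. The isotopes share one interaction, a single ³He atom brings no sign problem, and its chemical potential $\mu_I$ is accurately measured [1]. Its kinetic energy $T_I$ remains a subject of discussion, since neutron scattering gives values well below the calculated ones. The gap is usually attributed to the tail of the momentum distribution [2–4].

The obstacle to a quantum Monte Carlo (QMC) calculation of $\mu_I$ is that it is of order one, whereas the two energies that define it are of order $N$. Boronat and Casulleras [5] correlated two diffusion Monte Carlo (DMC) walks by reweighting. They obtained $\mu_I=-2.79(25)$ K with 108 atoms, against the measured $-2.785$ K, and checked the result by integrating $T_I$ over the impurity mass. Correlated sampling was later developed for forces [6], and chemical potentials of helium are now computed at finite temperature with the worm algorithm [7,8]. In all these approaches the error is estimated from the run itself. To our knowledge, none has a proved bound that is uniform in $N$. The question is delicate because the liquid is gapless and because the cost of DMC can grow exponentially with size [9].

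An exact error law is known for ratios of partition functions. The algorithm of Huber and Schott [10] returns a Poisson variable whose mean is the logarithm of the ratio, and Huber [11] converted it into exact confidence intervals. It needs one equilibrium sample per Poisson count, hence of order $u^{-2}$ samples for a relative error $u$ in that logarithm. The number of samples needed for general Gibbs distributions is studied in Ref. 12.

In the present work an exact error law is obtained for the ground-state energy difference itself, and from one equilibrium path. The two Hamiltonians act at opposite ends of the path and are joined by a ramp. The ramp need not be adiabatic, no quadrature over a coupling constant is involved, and the distribution of the estimator depends on the system only through $\Delta$.

Several ingredients have antecedents. Couplings that vary along a QMC path appear in the quasi-adiabatic method [13], and displaced blocks of two Hamiltonians in the floating block method for overlaps [14]. Classical chemical potentials have been computed with a coupling graded in space [15]. Translation invariance is a known source of fluctuation identities [16], and the shift of a zero mode produces a gamma law for the total volume in Liouville field theory [17]. We are not aware of an earlier form of the law derived here.

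Section II constructs the estimator and derives its distribution. Section III applies it to the ³He impurity and proves the lower bound on the path length. Section IV collects the conclusions and the limitations.

## II. THE PATH-INTEGRAL GROUND-STATE METHOD WITH A RAMPED HAMILTONIAN

Let $\mathbf R$ denote the positions of all the particles in a periodic box, and consider

$$
H_0=-\sum_i D_i\nabla_i^2+U(\mathbf R),\qquad H_1=H_0+W(\mathbf R), \tag{1}
$$

with $D_i=\hbar^2/2m_i$. The functions $U$ and $W$ are bounded, and $W\ge0$ is positive on a set of nonzero measure. We write $\|W\|$ for its supremum and measure imaginary time in units of inverse energy.

We use the Feynman–Kac formula and two standard facts [18]. First, each $H_j$ has a nondegenerate, continuous and strictly positive ground state $\Phi_j$, of energy $E_j$. It is therefore symmetric in identical particles and is also the Bose ground state. Second, for any continuous positive $\Psi_T$, the function $e^{-\beta(H_j-E_j)}\Psi_T$ converges uniformly to a positive multiple of $\Phi_j$ as $\beta\to\infty$. The quantity sought is $\Delta=E_1-E_0>0$.

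It is useful to see first why plain reweighting deteriorates. Let $E(y)$ be the ground-state energy of $H_0+yW$. A ground-state path of $H_0$ of duration $t$ carries the weight $w=\exp(-\int W\,d\tau)$, with moments $\langle w^k\rangle=\langle\Phi_0|e^{-t(H_0+kW-E_0)}|\Phi_0\rangle$. Thus

$$
\lim_{t\to\infty}\frac1t\ln\frac{\langle w^2\rangle}{\langle w\rangle^2}=2E(1)-E(0)-E(2). \tag{2}
$$

Second-order perturbation theory gives $E''(y)<0$ unless $W$ is constant, so the relative variance of the weight grows exponentially with $t$.

We instead place the perturbation in the sampled action, with the time-dependent strength

$$
\lambda(\tau)=1-\exp(-e^{\gamma\tau}),\qquad \gamma>0 . \tag{3}
$$

Paths $\mathbf R_\tau$ on an interval $[a,b]$ are given the probability

$$
dP=\frac{1}{Z[\lambda]}\,\Psi_0(\mathbf R_a)\,\Psi_1(\mathbf R_b)\,
\exp\left\{-\int_a^b\big[U(\mathbf R_\tau)+\lambda(\tau)W(\mathbf R_\tau)\big]d\tau\right\}dP_{\rm free}. \tag{4}
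$$

Here $dP_{\rm free}$ describes free diffusion from a uniform starting point. The end functions $\Psi_j=e^{-\beta H_j}\Psi_T$ are produced by appending a segment of length $\beta$ at each end. This is a positive ensemble of the kind sampled by path-integral ground-state and reptation algorithms [19,20]. Up to a constant, $Z[\lambda]=\langle\Psi_1|G(b,a)|\Psi_0\rangle$, where $G$ is the propagator of $H_0+\lambda(\tau)W$.

The imperfection of the projection is measured by

$$
K=\sum_{j=0,1}\ln\frac{\max(\Psi_j/\Phi_j)}{\min(\Psi_j/\Phi_j)}, \tag{5}
$$

which is finite and vanishes as $\beta\to\infty$. By the *long-path limit* we mean $\beta\to\infty$, $a\to-\infty$ and $b\to\infty$ at fixed $N$ and $\gamma$.

The first step is to displace the ramp. Put $\lambda_s(\tau)=\lambda(\tau+s)$ with $|s|<b-a$. The displacement trades a time $s$ spent under $H_0$ for the same time under $H_1$, and we claim that

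$$
\left|\ln\frac{Z[\lambda_s]}{Z[\lambda]}+s\Delta\right|\le K+\eta(s), \tag{6}
$$

where

$$
\eta(s)=\|W\|\left[\int_{-\infty}^{a+|s|}\lambda\,d\tau+\int_{b-|s|}^{\infty}(1-\lambda)\,d\tau\right]. \tag{7}
$$

Since all weights are positive, replacing each $\Psi_j$ by $\Phi_j$ changes the logarithm in Eq. (6) by at most $K$. It remains to treat $\Psi_j=\Phi_j$. Define

$$
C(a,b)=e^{bE_1-aE_0}\langle\Phi_1|G(b,a)|\Phi_0\rangle .
$$

The propagator of the displaced ramp on $[a,b]$ is $G(b+s,a+s)$, so that

$$
\frac{Z[\lambda_s]}{Z[\lambda]}=e^{-s\Delta}\,\frac{C(a+s,b+s)}{C(a,b)} . \tag{8}
$$

For $a'<a$, the bound $0\le\lambda W\le\lambda\|W\|$ in the Feynman–Kac formula gives, pointwise,

$$
e^{-\|W\|\int_{a'}^{a}\lambda\,d\tau}\,\Phi_0\le e^{(a-a')E_0}G(a,a')\Phi_0\le\Phi_0 .
$$

Moving the left end therefore changes $\ln C$ by at most $\|W\|$ times the integral of $\lambda$ over the interval swept. At the right end we write the Hamiltonian as $H_1-(1-\lambda)W$. For $b'>b$,

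$$
\Phi_1\le e^{(b'-b)E_1}G(b',b)^\dagger\Phi_1\le e^{\|W\|\int_b^{b'}(1-\lambda)\,d\tau}\,\Phi_1 ,
$$

which gives the same conclusion with $1-\lambda$ in place of $\lambda$. The two changes add up to at most $\eta(s)$, and Eq. (6) follows.

The second step is to find an observable whose Laplace transform is the ratio in Eq. (6). Given the path, draw random times $\tau_1,\tau_2,\dots$ in $[a,b]$ from a Poisson process of intensity $[1-\lambda(\tau)]W(\mathbf R_\tau)$, and form

$$
Y=\gamma\sum_k e^{\gamma\tau_k}. \tag{9}
$$

A Poisson process of intensity $\nu$ satisfies $\langle e^{-\sum_k f(\tau_k)}\rangle=\exp[-\int(1-e^{-f})\nu\,d\tau]$. For $\theta>-1/\gamma$, define $s$ by $e^{\gamma s}=1+\gamma\theta$. The ramp (3) has been chosen so that

$$
[1-\lambda(\tau)]\left[1-\exp(-\theta\gamma e^{\gamma\tau})\right]
=\exp(-e^{\gamma\tau})-\exp(-e^{\gamma(\tau+s)})=\lambda_s(\tau)-\lambda(\tau).
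$$

At fixed path, the average of $e^{-\theta Y}$ is then $\exp[-\int(\lambda_s-\lambda)W\,d\tau]$. Averaging over Eq. (4) gives $\langle e^{-\theta Y}\rangle=Z[\lambda_s]/Z[\lambda]$. Together with Eq. (6), this yields

$$
\left|\ln\langle e^{-\theta Y}\rangle+\frac{\Delta}{\gamma}\ln(1+\gamma\theta)\right|\le K+\eta(s). \tag{10}
$$

In the long-path limit the right-hand side vanishes for every $\theta>-1/\gamma$. The Laplace transform tends to $(1+\gamma\theta)^{-\Delta/\gamma}$ in a neighborhood of $\theta=0$, which implies convergence of the distribution and of all its moments. This proves the central result.

*In the long-path limit, $Y$ has exactly the gamma density*

$$
f(Y)=\frac{Y^{\Delta/\gamma-1}\,e^{-Y/\gamma}}{\gamma^{\Delta/\gamma}\,\Gamma(\Delta/\gamma)},
\qquad \langle Y\rangle=\Delta,\qquad {\rm Var}\,Y=\gamma\Delta, \tag{11}
$$

*for every pair of Hamiltonians of the form (1) and every $\gamma>0$.*

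All correlations along the path are included in Eq. (11), and no gap or correlation time appears in it. The cumulative distribution $F_\Delta(Y)$ is uniform on $[0,1]$ and decreases strictly with $\Delta$. The values of $\Delta$ with $p/2\le F_\Delta(Y)\le1-p/2$ therefore form an interval of coverage exactly $1-p$, computed from one path. For the mean of $M$ independent paths, Eq. (11) holds with $\gamma/M$ in place of $\gamma$.

The random times need not be generated if bounds are sufficient. The average of $Y$ at fixed path is

$$
X=\int_a^b\dot\lambda(\tau)\,W(\mathbf R_\tau)\,d\tau . \tag{12}
$$

By Jensen's inequality, every convex function of $X$ has a mean no larger than that of $Y$. In the long-path limit,

$$
\langle X\rangle=\Delta,\qquad {\rm Var}\,X\le\gamma\Delta . \tag{13}
$$

For the same reason, the upper bounds remain valid for the average of $X$ over any number of equilibrium paths, however strongly they are correlated.

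Equation (10) also controls finite paths. Take $\ell=\max\{1,\ln(2\|W\|/\gamma)\}$ and

$$
\gamma a=-1-\ell,\qquad \gamma b=1+\ln\ell .
$$

From $\lambda\le e^{\gamma\tau}$ and $\int_\ell^\infty e^{-z}dz/z\le e^{-\ell}$, each integral in Eq. (7) is at most $e^{-\ell}/\gamma$ when $|s|\le1/\gamma$. Hence $\eta\le1$ in that range. Markov's inequality applied to $e^{-\theta X}$, with $1+\gamma\theta=e^{\mp u}$ and $0<u\le1$, gives

$$
\begin{aligned}
P(X\ge e^{u}\Delta)&\le e^{\kappa}\exp\left[-\tfrac{\Delta}{\gamma}(e^{u}-1-u)\right],\\
P(X\le e^{-u}\Delta)&\le e^{\kappa}\exp\left[-\tfrac{\Delta}{\gamma}(e^{-u}-1+u)\right],
\end{aligned} \tag{14}
$$

with $\kappa=K+1$. In the long-path limit these bounds hold with $\kappa=0$ for all $u>0$.

For $u\le1$, both $e^{\pm u}-1\mp u$ are at least $u^2/3$. One path therefore gives $|\ln(X/\Delta)|<u$ with probability at least $1-p$ whenever

$$
\frac1\gamma\ge\frac{3\,[K+1+\ln(2/p)]}{u^2\Delta},\qquad b-a=\frac{2+\ell+\ln\ell}{\gamma}. \tag{15}
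$$

An incomplete projection enters only through the additive term $K$. Apart from that term, the size of the system enters only through the logarithm of $\|W\|$.

The construction extends to a finite time step $\varepsilon$, where it also covers perturbations that depend on two consecutive configurations. Let $G_0(\mathbf R,\mathbf R')$ be a symmetric kernel bounded between two positive constants. Let $G_1=G_0e^{-A}$, with $A(\mathbf R,\mathbf R')\ge0$ bounded and symmetric. Their leading eigenvalues $\Lambda_j$ are simple, with positive eigenfunctions, and we now put $\Delta=\varepsilon^{-1}\ln(\Lambda_0/\Lambda_1)$.

Link $k$ of the path receives the kernel $G_0e^{-\lambda(k\varepsilon)A}$. With $A_k$ the value of $A$ on that link, draw independent Poisson numbers $n_k$ of mean $[1-\lambda(k\varepsilon)]A_k$, and set

$$
Y=\gamma\sum_k n_ke^{\gamma k\varepsilon},\qquad X=\sum_k\dot\lambda(k\varepsilon)A_k . \tag{16}
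$$

The identity $\langle e^{-\theta Y}\rangle=Z[\lambda_s]/Z[\lambda]$ is unchanged. If $s$ is a multiple of $\varepsilon$, the displacement is a relabeling of links. The proof of Eq. (6) then applies with $\|W\|\int d\tau$ replaced by $\|A\|\sum_k$. In the long-path limit, Eq. (14) thus holds with $\kappa=0$ for every positive multiple $u$ of $\gamma\varepsilon$.

To express this as an absolute error, fix $h>0$ and put $z=\sqrt{2h\gamma/\Delta}$. The function $x-1-\ln x$ is at least $z^2/2$ for $x\ge1+z+z^2/2$ and for $0<x\le1-z$. Rounding these thresholds outward to integer powers of $e^{\gamma\varepsilon}$, we find that

$$
|X-\Delta|\le e^{\gamma\varepsilon}\left(\sqrt{2h\gamma\Delta}+h\gamma\right)+(e^{\gamma\varepsilon}-1)\Delta \tag{17}
$$

with probability at least $1-2e^{-h}$.

## III. RESULTS

We consider $N$ atoms of ⁴He at density $\rho$ in a box of side $L$, and one impurity of mass $m_I\le m_4$:

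$$
H=-D_4\sum_{j=1}^N\nabla_j^2+\sum_{j<k}V(r_{jk})-D_I\nabla_I^2+\sum_{j=1}^N V(r_{Ij}). \tag{18}
$$

The potential is written $V=V_+-V_-$, with $V_\pm=\max(\pm V,0)$. We assume that $V$ is bounded and $V_+$ is integrable, as is the case for the Aziz potential [21] used in Ref. 5. We also assume stability: the potential energy of any $n$ atoms in the box is at least $-Bn$, with $B$ independent of $n$ and $L$. Unless otherwise stated, the results refer to the long-path limit.

The chemical potential $\mu_I=E(N+I)-E(N)$ is obtained from two ramps. In the first, $H_0$ describes the liquid together with a decoupled impurity, so that $E_0=E(N)$, and $W=\sum_jV_+(r_{Ij})$. In the second, $H_0$ is the full Hamiltonian (18) and $W=\sum_jV_-(r_{Ij})$. Both ramps end on the same system, in which the impurity feels only the repulsion. Their energy shifts therefore obey

$$
\mu_I=\Delta_+-\Delta_- . \tag{19}
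$$

With one independent path for each ramp, $Y_+-Y_-$ is a difference of two independent gamma variables. Its mean is $\mu_I$ and its variance is $\gamma(\Delta_++\Delta_-)$.

This variance is bounded uniformly in $N$. Using the ground state of the pure liquid, times a constant, as a trial function gives $\Delta_+\le\rho\int V_+\,d\mathbf r$.

For $\Delta_-$ we need a lower bound on $\mu_I$. Since $D_I\ge D_4$, we have $E(N+I)\ge E(N+1)$. In the symmetric ground state of $N+1$ atoms of ⁴He, the mean interaction of one atom with the others is $2/(N+1)$ times the total potential energy, hence at least $-2B$. The kinetic energy of that atom is nonnegative, and the remaining terms of the Hamiltonian have a mean of at least $E(N)$. Thus $\mu_I\ge-2B$. Since $\Delta_++\Delta_-=2\Delta_+-\mu_I$,

$$
\langle X_+-X_-\rangle=\mu_I,\qquad
{\rm Var}(X_+-X_-)\le2\gamma\left(\rho\int V_+\,d\mathbf r+B\right). \tag{20}
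$$

The estimator is defined in continuous time and contains neither a trial wave function nor a derivative of the potential.

The constant in Eq. (20) is very pessimistic for a steep core, and the confidence intervals do not depend on it. A more realistic one follows from using the ground state of Eq. (18) as a trial function in the second ramp:

$$
\Delta_++\Delta_-=\mu_I+2\Delta_-\le\mu_I+2\rho\int g^{(4,I)}(r)V_-(r)\,d\mathbf r , \tag{21}
$$

where $g^{(4,I)}$ is the impurity–liquid radial distribution function.

As a rough illustration, a Lennard-Jones well of depth $\epsilon_{\rm LJ}=10.22$ K has $\int V_-d\mathbf r=(32\pi/9)\epsilon_{\rm LJ}\sigma^3$. With $\rho\sigma^3=0.365$ and $g^{(4,I)}\lesssim1.4$, the right-hand side of Eq. (21) is at most about 115 K. A standard error of 0.05 K would then be reached with $M/\gamma\approx5\times10^4\ {\rm K}^{-1}$, for $M$ independent pairs of paths. This figure is a prescription for a run and has not been tested.

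The quantity actually sampled in Ref. 5 is the cost of changing the mass of one atom at fixed volume, which tends to $\mu_I-\mu_4$ in the bulk. It can be had by subtracting two insertions, but the discrete form of the method gives it from one path. Let the tagged atom have mass $m$, and use the primitive propagator with time step $\varepsilon$. Its leading eigenvalue, $e^{-\varepsilon E(m)}$, defines the energy at that time step. The mass enters the kernel only through the factor

$$
\left(\frac{m}{2\pi\hbar^2\varepsilon}\right)^{3/2}k_m,\qquad
k_m=\sum_{\mathbf n\in\mathbb Z^3}\exp\left(-\frac{m\,|\mathbf r_I-\mathbf r_I'+\mathbf nL|^2}{2\hbar^2\varepsilon}\right).
$$

For $m<m'$, let $G_0$ and $G_1$ be the two propagators divided by $m^{3/2}$ and $m'^{3/2}$, respectively. Then $A=\ln(k_m/k_{m'})\ge0$. Apart from periodic images, $A$ is proportional to the squared step of the tagged atom. The definition of $\Delta$ gives

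$$
E(m)-E(m')=\frac{3}{2\varepsilon}\ln\frac{m'}{m}-\Delta . \tag{22}
$$

The operator $e^{\varepsilon D\nabla_I^2}$ decreases when $D$ increases, so $E(m)\ge E(m')$. Consequently,

$$
\Delta\le\frac{3}{2\varepsilon}\ln\frac{m'}{m}, \tag{23}
$$

which equals $0.4245/\varepsilon$ for the two helium isotopes.

Replacing $\Delta$ by $X$ in Eq. (22) estimates the isotope shift. Its statistical error is bounded by Eq. (17) with the value (23) inserted. This bound is known before the run and does not depend on $N$, the density or the potential. The time-step error is separate and has to be extrapolated in the usual way. The three ramps are collected in Table I.

The same mass ramps give confidence limits for the kinetic energy. The ground-state energy is a minimum of linear functions of $D_I$ and is therefore concave in $D_I$. Concavity also holds at finite $\varepsilon$, where $e^{-\varepsilon E}$ is a maximum of log-convex functions of $D_I$. The Hellmann–Feynman relation $T_I=D_I\,\partial E/\partial D_I$ then gives, for $m_-<m_I<m_+$,

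$$
\frac{m_-}{m_I-m_-}\,[E(m_-)-E(m_I)]\le T_I\le\frac{m_+}{m_+-m_I}\,[E(m_I)-E(m_+)] . \tag{24}
$$

Each side is covered by Eqs. (17) and (22). Two paths thus provide an interval for $T_I$ with a guaranteed confidence level and no uncontrolled finite-difference error.

The choice $m_+=m_4$ can be evaluated with existing data. In continuous time, combining it with Baym's variational bound [22], $\mu_I-\mu_4\le(m_4/m_I-1)T_4$, gives

$$
T_I\le\frac{m_4}{m_4-m_I}\,(\mu_I-\mu_4)\le\frac{m_4}{m_I}\,T_4 . \tag{25}
$$

These elementary inequalities require only that the interaction be the same for both isotopes. At zero temperature and pressure, the measured values $\mu_I=-2.785$ K and $\mu_4=-7.17$ K [1,23] imply $T_I\le17.8$ K. The path-integral result of Ref. 2, 17.1(1) K, obeys this bound. The value 18.4(5) K of Ref. 5 lies slightly more than one standard error above it.

At $\rho=0.328\,\sigma^{-3}$, Ref. 5 reports $T_I=17.0(6)$ K and $(m_4/m_I)T_4=15.91(8)$ K, and discusses the inversion as a structural effect. By Eq. (25), the exact values cannot be ordered in that way. Equation (25) says nothing against the low neutron-scattering values. Testing those requires the left side of Eq. (24), and hence a simulation with a lighter mass.

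We finally show that the length in Eq. (15) cannot be substantially reduced. Consider any ramp $0\le\lambda(\tau)\le1$ on a path of total duration $t$, projection segments included, with a constant trial function. Consider any estimator that may use the whole path, $W$ and $\lambda$, but is not given $U$.

It suffices to examine one particle on a ring, with $W\ge0$ bounded and nonconstant, and $U=xW$ for $0\le x\le1$. If $e(y)$ is the ground-state energy in the potential $yW$, the shift is $\Delta(x)=e(1+x)-e(x)$. Strict concavity gives $\Delta'(0)<0$. For small $u$ there is thus an $x\le C_1u$ for which the intervals $[e^{-u}\Delta,e^u\Delta]$ around $\Delta(0)$ and $\Delta(x)$ are disjoint.

An estimator with accuracy $u$ and failure probability $p$ distinguishes these two systems, with both error probabilities at most $p$. The sum of the error probabilities of any test is at least $\frac12e^{-\mathcal K}$, where $\mathcal K$ is the relative entropy of the two distributions [24]. Hence $\mathcal K\ge\ln(1/4p)$. The path distributions form an exponential family in $x$, with the statistic $S=\int W\,d\tau$, so

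$$
\mathcal K=\int_0^x(x-y)\,{\rm Var}_y S\;dy . \tag{26}
$$

Over a unit of time, the propagator lies between two positive constants $c_1$ and $c_2$ that do not depend on the ramp or on $y$. The path is a Markov process. Its transition density over that time is the propagator multiplied by a positive function $\phi$ of the final point and then normalized. It is therefore at least $(c_1/c_2)\,\phi/\!\int\phi$, for every initial point.

It follows that correlations decay by a factor $1-c_1/c_2$ per unit time, so ${\rm Var}_yS\le C_2t$ and $\mathcal K\le C_2tx^2/2$. Multiplying the Hamiltonian by a constant to restore the energy scale, we obtain

$$
t\ge c\,\frac{\ln(1/4p)}{u^2\Delta} \tag{27}
$$

for all small $u$, with a constant $c>0$ independent of the ramp and the estimator. In this example a projection time of order $1/\Delta$ makes $K\le1$. For small $p$, Eq. (15) therefore attains the worst-case lower bound up to a constant and the logarithm $\ell$.

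## IV. SUMMARY AND CONCLUSIONS

A ground-state energy difference has been expressed as the mean of an observable of a single ramped path. For a perturbation of definite sign, that observable has an exact gamma distribution, in which the many-body system appears only through the difference itself. The proof combines translation invariance in imaginary time with a Poisson representation of the weight. The resulting path length is optimal up to a logarithmic factor.

For one ³He atom in ⁴He, the empirical error control of the reweighting calculation [5] is replaced by a proved one. Two paths give an unbiased estimator of $\mu_I$ with variance bounded uniformly in $N$. One path gives the isotope shift, with a statistical error bound fixed by the masses, the time step and the ramp rate. Confidence limits for the kinetic energy follow from concavity.

No new Monte Carlo value of $\mu_I$ has been obtained, and the effective mass has not been considered. The bounds concern paths drawn from equilibrium. They do not limit the computer time needed to equilibrate a long ramp, nor the projection time needed to make $K$ small, and both may grow with $N$. Whether the method is faster in practice than existing algorithms has to be decided by simulation.

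---

**TABLE I.** The three ramps for the impurity and upper bounds on their shifts $\Delta$. None of the bounds depends on $N$.

| Ramp | Starting system | Perturbation | Upper bound on $\Delta$ |
|---|---|---|---|
| Repulsion | Decoupled impurity | $W=\sum_jV_+(r_{Ij})$ | $\rho\int V_+\,d\mathbf r$ |
| Attraction | Full Hamiltonian (18) | $W=\sum_jV_-(r_{Ij})$ | $\rho\int V_+\,d\mathbf r+2B$ |
| Mass, $m\to m'$ | Tagged atom of mass $m$ | $A=\ln(k_m/k_{m'})$ | $(3/2\varepsilon)\ln(m'/m)$ |
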